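# Beyond the State Space of Probabilistic Petri Nets: Tight Elementary Bounds for Reachability Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability probabilities of decisive Markov chains can be approximated numerically or statistically, but the cost of doing so has remained unknown, even for Petri nets with constant weights. We determine it for three families of such nets that are decisive by construction: arbitrary nets with an upward-closed target, bounded nets, and regular nets with a finite target. In each case the problem is 2-EXPSPACE-complete. For upward-closed targets this is one exponential above coverability. For bounded nets it is far below the Ackermannian cost of building the state space, or even of deciding whether the probability is positive. The reason is a property of all these nets, decisive or not: the expected maximum of a bounded place along a random run is at most triply exponential. We also obtain tight bounds for path enumeration and for statistical model checking, and show that importance sampling cannot improve the latter in the worst case.

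## 1 Introduction

**Decisive Markov chains.** A countable Markov chain is *decisive* w.r.t. a target $T$ if almost every path meets $T$ or a state from which $T$ cannot be reached [1]. If such states can be recognised, enumerating paths then approximates the probability of reaching $T$. Barbot, Bouyer and Haddad [4] showed that decisiveness also characterises the termination of statistical model checking (SMC), and used importance sampling to make some non-decisive chains decisive.

For Petri nets with constant weights, or equivalently probabilistic vector addition systems with states (pVASS), decisiveness is automatic in three cases:

- **(a)** The target is upward-closed [1].
- **(b)** The net is bounded, so that the chain is finite. This is the usual setting of stochastic Petri nets in performance evaluation.
- **(c)** The net is regular and the target is finite [12].

**The cost of the analysis.** Decisiveness ensures termination but does not quantify it. The authors of [4] point out that the complexity of the numerical algorithm is unknown, and compare the two methods by experiments.

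In cases (b) and (c) the outlook seems poor. Both methods must decide reachability, which is Ackermann-complete [9, 16, 18]. This remains so for bounded nets: shortest runs have at most Ackermannian length [18], so each step can be charged to a budget produced by the bounded nets of [20]. Solving the finite chain directly is no better, since its size has no primitive recursive bound [20].

**Related work on complexity.** In case (a), the probability of remaining undecided decreases geometrically [1, 2]. Faure, Finkel, Fougea and Ye extend the approximation scheme to well-structured systems [10], and Faure, Finkel and Ye compute sufficient exploration horizons in advance [11]. Coverability is EXPSPACE-complete [19, 22], and one-counter systems admit polynomial-time approximation [25]. To our knowledge, no lower bound above EXPSPACE was known in case (a), and no primitive recursive algorithm in cases (b) and (c).

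**Our contributions.** We settle the complexity of the three cases.

- Our main structural result is that random runs ignore almost all of an Ackermannian state space. In every pVASS, the expected maximum of the bounded counters is at most triply exponential in the size of the net, and linear in the initial counters (Theorem 7).
- This yields a 2-EXPSPACE algorithm in cases (b) and (c) that never solves a reachability problem in the net. It also yields an elementary algorithm for nets with one unbounded counter, which need not be decisive.
- We prove matching lower bounds, already for nets with unit weights in which every run is finite (Theorem 18).
- In case (a), we show that path enumeration has fourfold exponential and SMC threefold exponential worst-case cost, with or without importance sampling for the latter (Proposition 20).

In the following table $d$ is the number of counters, and each entry is a completeness result.

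| | Coverability [5, 19, 22, 23] | Approximation in (a), (b) or (c) |
|---|---|---|
| $d$ part of the input | EXPSPACE | **2-EXPSPACE** |
| fixed $d\ge 9$, binary encoding | PSPACE | **EXPSPACE** |
| fixed $d\ge 9$, unary encoding | NL | **PSPACE** |

The upper bound in case (a) only assembles known ingredients. The new arguments are in Sections 4 and 5, where we also credit the ideas they build on.

**Organization.** Section 2 defines the model and the problems. Section 3 treats upward-closed targets. Section 4 bounds the counters along random runs and derives the other algorithms. Section 5 gives the lower bounds and their consequences for the methods of [4]. Section 6 concludes. The proofs omitted from the text are in the appendix.

## 2 Preliminaries

**Definition 1.** A *pVASS* $\mathcal V$ consists of a finite set $Q$ of control states, a number $d\ge1$ of counters, and a finite set of transitions $(q,\mathrm{Pre},\mathrm{Post},q')$ with $\mathrm{Pre},\mathrm{Post}\in\mathbb N^d$, each with a positive integer weight. Such a transition is *enabled* in the configuration $(q,x)\in Q\times\mathbb N^d$ if $x\ge\mathrm{Pre}$. Firing it leads to $(q',x+\mathrm{Post}-\mathrm{Pre})$.

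The vector $\mathrm{Post}-\mathrm{Pre}$ is the *effect* of the transition, and $\mathrm{eff}(\pi)$ is the total effect of a sequence $\pi$. A *run* is a sequence of firings. We write $\|s\|$ for the largest counter of a configuration $s$.

The Markov chain $(X_t)$ starts in $s_0$ and fires an enabled transition chosen proportionally to its weight. It stays in place if none is enabled. Petri nets are the case $|Q|=1$. Conversely, storing the $j$-th control state as $(j,|Q|-j)$ in two extra places gives a Petri net with the same chain.

A *target* $T$ is a finite union of sets $\{q\}\times I_1\times\dots\times I_d$, where the $I_j$ are possibly unbounded intervals of $\mathbb N$. This includes finite and upward-closed sets. We write $\mu$ for the probability of reaching $T$, and $\mathrm{Av}(T)$ for the set of configurations from which $T$ is unreachable.

**Definition 2.** A counter is *bounded* if it takes finitely many values in the configurations reachable from $s_0$. The pair $(\mathcal V,s_0)$ is:

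- *terminating* if every run from $s_0$ is finite;
- *bounded* if all counters are bounded;
- *regular* if, for some $k$, no run from a reachable configuration lowers a counter by more than $k$.

Each property implies the next. The last one is equivalent to the regularity of the language of runs [26].

We consider two problems on $(\mathcal V,s_0,T)$:

- **EvalRP**, as in [4], takes a rational $\varepsilon\in(0,1)$ and asks for an interval of length at most $\varepsilon$ containing $\mu$.
- **GapRP** asks to distinguish $\mu\ge2/3$ from $\mu\le1/3$. Completeness statements refer to this promise problem, which reduces to EvalRP.

Throughout, $n\ge2$ bounds $|Q|$, $d$, the entries of all vectors Pre and Post, and the constants of $T$. In complexity statements it also bounds $\|s_0\|$. The words *unary* and *binary* refer to the encoding of these numbers. The integer $W\ge2$ bounds the total weight of the transitions leaving any control state, so an enabled transition fires with probability at least $1/W$.

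**Lemma 3.** Suppose that, as long as some event has not occurred, there is a run of at most $\ell$ steps from the current configuration that makes it occur. Then the waiting time $\tau$ satisfies $\Pr(\tau>j\ell)\le\exp(-jW^{-\ell})$ and $\mathbb E(\tau)\le\ell W^\ell$.

*Proof.* Given the past, each block of $\ell$ steps succeeds with probability at least $W^{-\ell}$. ∎

## 3 Analysis of upward-closed targets

### 3.1 Short runs

We use Rackoff's bound [22] as improved by Künnemann et al. [15]. Since we need a form that does not depend on the starting configuration, Appendix A gives a proof.

**Lemma 4.** If an upward-closed target is reachable from a configuration, then it is reachable in fewer than $n^{2^{d+2}}$ steps.

### 3.2 Truncation and approximation algorithm

Let $\mu_R$ be the probability of reaching $T$ without any counter exceeding $R$. Our algorithms in cases (a)–(c) choose $R$ in advance and then compute $\mu_R$.

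**Lemma 5.** The value $\mu_R$ can be approximated within $\varepsilon$ in space polynomial in the input length, $\log R$ and $\log(1/\varepsilon)$.

This is linear algebra in small space, detailed in Appendix A.

**Proposition 6.** In case (a), EvalRP can be solved in space polynomial in the input length, $n^{2^d}$ and $\log(1/\varepsilon)$.

*Proof.* Let $\ell=n^{2^{d+2}}$ and $H=\ell\lceil W^\ell\ln(2/\varepsilon)\rceil$. By Lemmas 3 and 4, the chain enters $T\cup\mathrm{Av}(T)$ within $H$ steps with probability at least $1-\varepsilon/2$. During these steps no counter exceeds $R=n(H+1)$. Hence $\mu-\varepsilon/2\le\mu_R\le\mu$, and Lemma 5 applies with precision $\varepsilon/4$. ∎

Since $\mu=0$ or $\mu\ge W^{-\ell}$, the same bound holds for relative error.

## 4 Beyond the state space

This section proves the following theorem. It assumes no decisiveness.

**Theorem 7.** From $n$, $d$ and $W$ one can compute an integer $B\le W^{n^{2^{O(d^3)}}}$ such that, for every initial configuration $s_0$, each of the following random variables has expectation at most $B(\|s_0\|+1)$:

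1. the largest value ever taken by a bounded counter;
2. $\sup\{\|X_t\| : X_t\notin\mathrm{Av}(T)\}$, if $(\mathcal V,s_0)$ is regular and $T$ is finite (with $\sup\emptyset=0$);
3. the number of firings, if $(\mathcal V,s_0)$ is terminating.

The proof has three steps:

- A random run soon enters a *trap*, in which some counters are confined to a finite strongly connected graph and the others are large (Subsection 4.1).
- In a trap, either some transitions can fire only linearly often, or the bounded counters obey linear bounds (Subsection 4.2).
- In the first case these transitions soon die, and this can happen at most $d$ times (Subsection 4.3).

**Example 8.** Take states $p,q$, counters $x,y,c$ and unit weights. A loop on $p$ replaces one unit of $x$ by two of $y$. A loop on $q$ replaces one unit of $y$ by one of $x$. The move from $p$ to $q$ is free, and the move back decrements $c$.

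From $(p,(1,0,c_0))$, the sum $x+y$ can reach $2^{c_0+1}$. However, each visit to $p$ fires its loop at most once on average, so the expected maximum of $x+y$ is at most $c_0+2$.

### 4.1 Reaching a trap

For $I\subseteq\{1,\dots,d\}$, the *$I$-view* of a configuration consists of its control state and its counters in $I$. The *$I$-abstraction* is the graph on views obtained by ignoring the other counters, with one edge for each transition enabled in a view.

**Definition 9.** Let $G$ be the part of the $I$-abstraction reachable from the view of a configuration $y$, and let $|G|$ be its number of nodes. Then $G$ is a *trap at $y$* if it is finite and strongly connected, and every counter of $y$ outside $I$ is at least $\max(n,|G|)^{17d}$.

A single node without edges counts as strongly connected. We regard a trap as a pVASS whose control states are its nodes. It has the same $d$ counters, and each edge keeps its vectors and its weight. From $y$, it generates the same random run as the original pVASS, up to the names of the control states.

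Put $\Lambda(m)=m^{2(19d^2)^d}$.

**Lemma 10.** Consider a pVASS with at most $m\ge n$ control states and entries at most $n$. From every configuration, some run of at most $\Lambda(m)$ steps leads to a configuration at which there is a trap with at most $\Lambda(m)$ nodes.

The proof, in Appendix B, makes counters large one after the other for as long as possible, and then moves to a bottom component. It adapts Leroux's construction of bottom configurations [17] so that the bound is independent of the starting point.

### 4.2 Behaviour inside a trap

We need Farkas' lemma with explicit bounds, proved in Appendix B.

**Lemma 11.** Let $C\subseteq\mathbb Z^d$ be finite and $a\in\mathbb Z^d$, with all entries at most $A\ge1$ in absolute value. Let $\Gamma\ge(dA)^d$. One of the following holds:

- **(i)** There are an integer $1\le t\le\Gamma$ and a sum $v$ of at most $d\Gamma$ elements of $C$, repetitions allowed, with $ta+v\ge0$.
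- **(ii)** There is $u\in\mathbb N^d$ with entries at most $\Gamma$ such that $u\cdot a<0$ and $u\cdot c\le0$ for all $c\in C$.

Fix a trap $G$ at $y$, and let
$$m=\max(n,|G|),\qquad \Gamma=m^{4d},\qquad D=m^{4d+4}.$$
Let $C$ be the set of effects of the simple cycles of $G$. Let $\theta$ be a closed walk from the view of $y$ that visits all nodes, has length at most $m^2$, and is nonempty if $G$ has an edge.

Apply Lemma 11 with $a=\mathrm{eff}(\theta)$ and $A=m^3$. We call $G$ *stable* if (i) holds, and *decreasing* otherwise.

Every path $\pi$ of $G$ decomposes into simple cycles and one simple path. So, for a linear form $f$ with coefficients at most $\Gamma$ in absolute value,
$$f\le0\text{ on }C\quad\Longrightarrow\quad f(\mathrm{eff}(\pi))\le d\,\Gamma\, n\,|G|\le m^{4d+3}.\tag{1}$$

The *rank* of a pVASS is the dimension of the vector space spanned by the effects of its cycles. A closed walk of a trap projects to a closed walk with the same effect, so passing to a trap does not raise the rank. The next lemma follows the ranking arguments of [7, 18].

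**Lemma 12.** A decreasing trap has a set of *strict* edges such that every run from $y$ fires strict edges fewer than $D(\|y\|+1)$ times, and deleting these edges lowers the rank.

*Proof.* Take $u$ from (ii). For a node $p$, let $\varphi(p)$ be the maximum of $u\cdot\mathrm{eff}(\pi)$ over the paths $\pi$ starting at $p$, including the empty one. By (1), $0\le\varphi(p)\le m^{4d+3}$.

Every edge $e$ from $p$ to $p'$ satisfies $\varphi(p)\ge u\cdot\mathrm{eff}(e)+\varphi(p')$. Call $e$ strict if this inequality is strict. Along a run, the nonnegative integer $u\cdot x+\varphi(p)$ never increases, and it drops at each strict edge. Its value at $y$ is at most $m^{4d+1}\|y\|+m^{4d+3}<D(\|y\|+1)$.

By telescoping, a cycle without strict edges has an effect orthogonal to $u$. Since $u\cdot\mathrm{eff}(\theta)<0$, these cycles span a proper subspace of the space spanned by all cycles. ∎

In Example 8, the control graph is decreasing with $u=(0,0,1)$. The sum of the two loops has a nonnegative, nonzero effect, but it cannot be iterated without consuming $c$. Stability excludes this phenomenon.

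**Lemma 13.** Let $G$ be a stable trap at $y$, and let $x$ be reachable from $y$.

1. Every counter that is bounded from $y$ is at most $D(\|y\|+1)$ in $x$.
2. If $(G,y)$ is regular and $x$ can reach a configuration $z$ with $\|z\|\le n$, then $\|x\|\le3D^2(\|y\|+1)$.
3. If $(G,y)$ is terminating, then $G$ has no edge.

*Proof.* Any walk of $G$ from the view of $y$ of length at most $m^{8d+8}$ can be fired from $y$. Indeed, the guards in $I$ hold by construction, and the other counters start at $m^{17d}\ge n\,m^{8d+8}$ or more. A fireable closed walk with nonnegative effect can be repeated forever.

Since $\theta$ visits all nodes, any simple cycle can be inserted into it. A sum $v$ as in (i) corresponds to cycles of total length at most $m^{4d+2}$. So stability gives a closed walk $\theta^+$ that contains $\theta$, has nonnegative effect, and has length at most $m^{4d+3}$. It can be repeated forever, which proves item 3.

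*Item 1.* Let $e_j$ be the $j$-th unit vector. Let $J$ be the set of counters $j$ for which (i) holds with $a=-e_j$. For $j\in J$, inserting the corresponding cycles into $\theta^+$ gives a closed walk of length at most $m^{4d+4}$ and effect at least $e_j$. Hence the counters in $J$ are unbounded. Moreover, they can all be made arbitrarily large without lowering any counter.

For $j\notin J$, alternative (ii) gives $u$ with $u_j\ge1$ and $u\cdot c\le0$ on $C$. By (1),
$$x_j\le u\cdot x\le u\cdot y+m^{4d+3}\le D(\|y\|+1).\tag{2}$$

*Item 2.* By (2), it remains to bound $x_j$ for $j\in J$. Restrict the vectors of $C$ to the coordinates outside $J$ together with $j$, negate coordinate $j$, and apply Lemma 11 with $a=-e_j$.

Suppose that (i) holds. It gives a sum $v$ of elements of $C$ with $v_j\le-1$ and $v_i\ge0$ for all $i\notin J$. Insert $m^{4d+5}$ copies of its cycles into $\theta^+$. As $\mathrm{eff}(\theta^+)_j\le m^{4d+4}$, the resulting closed walk has a negative effect on $j$. Its effect outside $J$ is nonnegative, and its length is at most $m^{8d+8}$. After raising the counters of $J$ sufficiently, we can fire it any prescribed number of times. This contradicts regularity.

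So (ii) holds. It gives a form $f(v)=\sum_{i\notin J}u_iv_i-u_jv_j$ that is nonpositive on $C$, with $u_j\ge1$. By (1), $f(z)-f(x)\le m^{4d+3}$. Together with (2), this yields
$$x_j\le u_jz_j+\sum_{i\notin J}u_ix_i+m^{4d+3}\le D+D^2(\|y\|+1)+D\le 3D^2(\|y\|+1).\qquad∎$$

### 4.3 Bounding the random run

*Proof of Theorem 7.* Let $m_0=n$, $m_{k+1}=\Lambda(m_k)$ and $M=m_{d+2}$. Then $M\le n^{2^{O(d^3)}}$.

We cut the random run into stages $k=0,1,\dots$. Stage $k$ starts with a pVASS $\mathcal V_k$ that has at most $m_k$ control states and rank at most $d-k$. Its entries are at most $n$ and its outgoing weights total at most $W$. From the current configuration it generates the same random run as $\mathcal V$. Initially $\mathcal V_0=\mathcal V$. A stage has at most two phases.

*Phase 1.* Wait for a configuration $y$ at which $\mathcal V_k$ has a trap $G$ with at most $m_{k+1}$ nodes. Fix such a trap by any deterministic rule. If $G$ is stable, stop, and call the current time $\sigma$.

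*Phase 2.* Otherwise, wait until no strict edge of $G$ can ever be fired again. Let $\mathcal V_{k+1}$ be $G$ without its strict edges. From now on the deleted edges are never enabled, so deleting them changes no probability. By Lemma 12 the rank has dropped.

A trap of rank $0$ is stable, so we stop at stage $d$ at the latest. There are therefore at most $2d+1$ phases, and every trap encountered has $D\le M$.

By Lemmas 3 and 10, Phase 1 has conditional expected duration at most $MW^M$.

For Phase 2, the configurations enabling a strict edge form an upward-closed set. Apply Lemma 4 to $G$ with parameter $m_{k+1}$: whenever a strict edge can still be fired, this can be done within $M$ steps. By Lemma 3, the expected wait until the next strict firing or the end of the phase is at most $MW^M$. By Lemma 12 there are at most $M(\|y\|+1)$ such waits. So Phase 2 has conditional expected duration at most $M^2W^M(\|y\|+1)$.

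Put $Z_t=\|s_0\|+1+nt$, so that $\|X_t\|+1\le Z_t$. By the strong Markov property, each phase multiplies the expectation of $Z$ by at most $1+nM^2W^M\le W^{5M}$. Hence $\sigma$ is almost surely finite, and
$$\mathbb E(Z_\sigma)\le W^{5(2d+1)M}(\|s_0\|+1).$$

Up to time $\sigma$, all counters are below $Z_\sigma$. Afterwards Lemma 13 applies at $X_\sigma$, which inherits boundedness of a counter, regularity and termination from $s_0$. The three random variables are thus at most $MZ_\sigma$, $3M^2Z_\sigma$ and $\sigma$ respectively. Take $B=3M^2W^{5(2d+1)M}$. ∎

**Corollary 14.** In cases (b) and (c), EvalRP can be solved in space polynomial in the input length, $n^{2^{O(d^3)}}$ and $\log(1/\varepsilon)$.

*Proof.* Let $R=\lceil2B(n+1)/\varepsilon\rceil$. If a path exceeds $R$ and then reaches $T$, the variable of item 1 (case (b)) or item 2 (case (c)) exceeds $R$. By Markov's inequality, this has probability at most $\varepsilon/2$. So $\mu-\varepsilon/2\le\mu_R\le\mu$, and Lemma 5 applies. ∎

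Absolute error is essential here. A relative approximation would decide whether $\mu>0$, which is Ackermann-hard.

Theorem 7 also covers some non-decisive chains, including the random walk drifting away from its target.

**Corollary 15.** If all counters except a given one are bounded, EvalRP can be solved in triply exponential time.

*Proof.* Take $R$ as above. Store the bounded counters in the control state, and move to a failure state if one exceeds $R$. By item 1, this changes $\mu$ by at most $\varepsilon/2$.

Write the remaining counter as $h(n+1)+r$ with $0\le r\le n$, and store $r$ in the control state too. A step changes $h$ by at most one. Guards and membership in $T$ depend on $h$ only through the test $h=0$. We obtain a probabilistic one-counter automaton of triply exponential size, in which we redirect $T$ to a new control state.

For such automata, the probability of a fixed $\omega$-regular property can be approximated in time polynomial in the size and in $\log(1/\varepsilon)$ [25]. ∎

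## 5 Lower bounds and applications

A pVASS can test a counter for zero with one-sided error by trying repeatedly to decrement it. Randomised zero tests of this kind are familiar from population protocols and reaction networks [3, 24]. We make the number of trials doubly exponential, so that the error is triply exponentially small.

The trials must be counted exactly. Lipton's counters [19] are large enough, but they block after a wrong guess, which a random run would almost always make. Variants that recover by moving backwards or by retrying appear in [21, 8]. We use a variant in which *every* run terminates with the correct answer.

### 5.1 Exact counters that never block

Fix $N\ge3$ and $k\ge0$. Put $N_i=N^{2^i}$ and $F=2^{N_k}$.

Each level $0\le i\le k$ has counters $a_i,a_i^*,b_i,b_i^*$, and we set $(u^*)^*=u$. Each level $i\ge1$ has four more counters $h_i,h_i^*,e_i,e_i^*$. Level $i$ is *ready* if $a_i+a_i^*=b_i+b_i^*=N_i$ and its other counters are zero. It is *idle* if moreover $a_i=b_i=0$.

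We describe pVASS with unit weights by programs. A branch of `either … or …` is available exactly when its first update can be performed. Boolean variables are stored in the control state. In `zero_i(u)`, the argument is one of $a_i,a_i^*,b_i,b_i^*$. In `for(u)`, it is $a_i$ or $b_i$. In `zero_{i+1}`, the name `h` stands for $h_{i+1}$.

```
zero_0(u):     either { u -= 1; u += 1; return false }
               or     { u* -= N; u* += N; return true }

for(u){B}:     do { B; u* -= 1; u += 1 } until zero_i(u*)
               do { u -= 1; u* += 1 } until zero_i(u)

rep_{i+1}{B}:  for(a_i){ for(b_i){ B } }

zero_{i+1}(u): z := true
               rep_{i+1}{ either { u -= 1; h += 1; z := false }
                          or     { u* -= 1; h* += 1 } }
               rep_{i+1}{ either { h -= 1; u += 1 }
                          or     { h* -= 1; u* += 1 } }
               return z
```

The macros `zero_0`, `for` and `rep` are expanded in place. For $i\ge1$, each of the four procedures `zero_i` occurs once. Number the call sites of level $i$ from $0$ to $c$. Site $j$ adds $(j,c-j)$ to $(e_i,e_i^*)$, and the return to site $j$ subtracts this pair. At most one call of level $i$ is active at a time, so exactly the correct return is enabled. Every level below $k$ has a constant number of call sites.

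**Lemma 16.** Suppose that level $i$ is ready and all lower levels are idle.

1. Every maximal run of a call `zero_i(u)` is finite, returns true exactly when $u=0$, and restores all counters.
2. Suppose that $u=0$, and that every execution of `B` terminates without blocking and restores levels $0,\dots,i$. Then `for(u){B}` does the same, and executes `B` exactly $N_i$ times.

*Proof.* At each level, item 2 follows from item 1, since the first loop raises $u$ from $0$ to $N_i$ and the second lowers it back. At level $0$, item 1 holds because $u+u^*=N$ makes exactly one branch available.

Assume both items at level $i$. Then `rep_{i+1}` executes its body $N_i^2=N_{i+1}$ times. In the first `rep` of `zero_{i+1}(u)`, each execution lowers $u+u^*$ by one, starting from $N_{i+1}$. So some branch is always available, and both counters end at zero. Their old values are now in $h$ and $h^*$, and `z` is false exactly when the old value of $u$ was positive. By the same argument, the second `rep` restores them. ∎

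We start with $a_0^*=b_0^*=N$ and all other counters zero. The block `init` executes `rep_i{ a_i* += 1; b_i* += 1 }` for $i=1,\dots,k$ in turn. By Lemma 16 it leaves all levels idle.

### 5.2 Simulating counter programs

For a counter $x$ outside the levels, define the macro

```
test(x): z := true
         for(a_k){ three times: either { x -= 1; x += 1; z := false }
                                or     { skip } }
         return z
```

It always terminates and restores all counters. If $x=0$, it returns true. If $x>0$, both branches are available in each of the $3N_k$ trials, so it wrongly returns true with probability $F^{-3}$, whatever the past.

A *counter program* is a deterministic program that starts with zero counters. Its instructions increment a counter, or test it for zero and decrement it otherwise. It halts at a label `accept` or `reject`.

**Proposition 17.** From a three-counter program $\mathcal P$ and from $N,k$, one can build in polynomial time a terminating pVASS with unit weights, $8k+9$ counters, $O(k+|\mathcal P|)$ control states and entries $O(N+|\mathcal P|)$, such that:

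- if $\mathcal P$ accepts within $F$ steps, then $\mu\ge1-1/F$;
- otherwise $\mu\le1/F$.

The target can be taken either upward-closed or a single configuration.

*Proof.* After `init`, the pVASS produces a step budget in a counter $f$, using an auxiliary counter $g$:

```
f += 1
for(b_k){ while not test(f) { f -= 1; g += 2 }
          while not test(g) { g -= 1; f += 1 } }
```

It then executes $\mathcal P$, using `test` for the zero tests. Before each instruction it runs `if test(f) then reject else f -= 1`. The control state `accept` has a decrementing loop for each counter. Thus the upward-closed target $\{\texttt{accept}\}\times\mathbb N^d$ and the single configuration $(\texttt{accept},0)$ are reached with the same probability. The number of counters is $(8k+4)+2+3$.

The answer false of `test` is always correct, so no decrement blocks before the program halts. Each `while` loop lowers the counter it tests, and each simulated instruction lowers $f$. With Lemma 16, this shows that every run is finite, even after errors.

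If no test errs, the budget is $f=F$, and the pVASS accepts exactly when $\mathcal P$ accepts within $F$ steps. In such an execution, producing the budget takes $3(F-1)+2N_k\le4F$ tests, and the simulation takes at most $2F+1\le3F$ tests. The probability of a first error is therefore at most $7F\cdot F^{-3}\le1/F$, as $F\ge8$. ∎

**Theorem 18.** In each of the cases (a), (b) and (c), GapRP is:

1. 2-EXPSPACE-complete when $d$ is part of the input, in either encoding;
2. EXPSPACE-complete for each fixed $d\ge9$ in binary encoding;
3. PSPACE-complete for each fixed $d\ge9$ in unary encoding.

Hardness holds for terminating pVASS with unit weights.

*Proof.* The upper bounds are Proposition 6 and Corollary 14.

For hardness, fix a deterministic one-tape Turing machine that always halts and uses space $S(m)\ge m$ on inputs of length $m$. For each input, a three-counter program with $O(m)$ instructions computes its answer within $2^{cS(m)}$ steps, where $c$ is a constant [13]. Two counters hold the two halves of the tape as numerals, and the third serves for multiplication and division.

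Apply Proposition 17 with $N_k\ge cS(m)$:

1. For $S(m)=2^{2^{m^r}}$, take $N=3$ and $k=m^r+O(1)$.
2. For $S(m)=2^{m^r}$, take $k=0$ and $N=\lceil cS(m)\rceil+3$, written in binary.
3. For $S(m)=m^r$, take $k=0$ and $N=\lceil cS(m)\rceil+3$, written in unary.

Unused counters give the larger fixed dimensions. A terminating pVASS is bounded and regular, so all three cases are covered. ∎

The construction also shows that the triple exponential in Theorem 7 is necessary, since $f$ reaches $F$ with probability at least $1-1/F$.

In case (a) with unary encoding, one counter is tractable by [25], and Appendix C shows that two already give the full complexity.

**Proposition 19.** In case (a) with unary encoding, GapRP is PSPACE-complete for each fixed $d\ge2$.

### 5.3 The numerical and statistical algorithms

Bounded-error randomised algorithms can be simulated deterministically in quadratically larger space [6]. By Theorem 18 and the space hierarchy theorem, no statistical method solves GapRP in exponential space in any of the three cases.

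For the methods of [4] we can say more. We recall them for reachability probabilities.

- *Path enumeration* extracts one path per iteration. It stops once the paths ending in $T\cup\mathrm{Av}(T)$ have total probability at least $1-\varepsilon/2$.
- *SMC* samples paths up to $T\cup\mathrm{Av}(T)$.
- *Importance sampling* draws the paths in a biased chain with law $\Pr'$, where successful paths keep a positive probability. It averages the variable $Y$, equal to $\Pr(\rho)/\Pr'(\rho)$ on a successful path $\rho$ and to $0$ otherwise. To guarantee its confidence interval, it draws at least $(\sup Y)^2$ paths.

**Proposition 20.** In case (a), let $\ell$ and $H$ be as in the proof of Proposition 6. Path enumeration with a queue performs at most $W^{H+1}$ iterations, and a path sampled by SMC has expected length at most $\ell W^\ell$.

Conversely, for every $k$ there is an instance of size polynomial in $k$ such that, with $F=2^{3^{2^k}}$:

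1. for $\varepsilon\le1/2$, path enumeration performs at least $2^{F-1}$ iterations, in any extraction order;
2. for every biased chain, including the original one, the length $\tau$ of a sampled path satisfies $\mathbb E'(Y^2)\,\mathbb E'(\tau)\ge F/2$.

*Proof.* The upper bounds follow from Lemmas 3 and 4, since there are at most $W^{H+1}$ paths of length at most $H$.

For the lower bounds, take $N=3$ and the program `init; x += 1; repeat until test(x); accept`. It accepts almost surely and never enters $\mathrm{Av}(T)$. Let $A$ be the set of successful paths containing more than $F$ tests. Then $\Pr(A)\ge1-F^{-2}\ge63/64$. Each path of $A$ has length greater than $F$. It has probability at most $2^{-F}$, because every test contains a fair choice.

Path enumeration must collect probability at least $3/4$. It therefore extracts at least $(3/4-1/64)\,2^F\ge2^{F-1}$ paths of $A$.

By the Cauchy–Schwarz inequality,
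$$\Pr(A)^2=\mathbb E'(Y\mathbf 1_A)^2\le\mathbb E'(Y^2)\,{\Pr}'(A)\le\mathbb E'(Y^2)\,\mathbb E'(\tau)/F.$$
Item 2 follows. ∎

Thus, whatever abstraction defines the bias, SMC performs at least $F/2$ steps on average on this instance.

## 6 Conclusion

Approximating reachability probabilities is 2-EXPSPACE-complete for three standard decisive families of Petri nets with constant weights. Randomness raises the cost of coverability by one exponential, because exact counters can be used to amplify unreliable zero tests. It lowers the cost of analysing bounded nets from Ackermannian to elementary, because a random run soon exhausts the transitions on which larger growth depends.

Several questions are not answered here. First, for nets with one unbounded counter, a gap remains between 2-EXPSPACE-hardness and triply exponential time. Second, we have not optimised the threshold $d\ge9$ or the exponent $2^{O(d^3)}$. Finally, our upper bounds rely on constant weights, and they do not cover finite targets in arbitrary unbounded nets.

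## A Missing proofs of Section 3

*Proof of Lemma 4.* An *$I$-witness* is a path of the $I$-abstraction (Subsection 4.1) that ends in the view of an element of $T$. Define
$$r_0=1,\qquad r_i=2i+2+\sum_{j<i}r_j,\qquad L_i=n^{r_i}.$$
For $i\ge1$ we have $r_i=7\cdot2^{i-1}-2<2^{i+2}$. We prove by induction on $i=|I|$ that a shortest $I$-witness from any view has fewer than $L_i$ steps. For $i=0$, it repeats no control state.

For $i\ge1$, call a view *thin* if its $j$-th smallest counter is below $nL_{j-1}$ for every $j\le i$. The number of thin views is at most
$$n\cdot i!\cdot\prod_{j=1}^{i}nL_{j-1}\le n^{r_i-1}.$$
A shortest witness repeats no view. So either it has fewer than $n^{r_i-1}$ steps, or it meets a view that is not thin within $n^{r_i-1}$ steps.

In that view, the $j$-th smallest counter is at least $nL_{j-1}$ for some $j$. Let $J$ consist of the $j-1$ smallest counters. The rest of the witness projects to a $J$-witness, so there is a $J$-witness with fewer than $L_{j-1}$ steps. Along it, the counters of $I\setminus J$ remain at least $n$, so it lifts to an $I$-witness. The total length is less than $n^{r_i-1}+L_{i-1}\le L_i$. ∎

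*Proof of Lemma 5.* There are $K=|Q|(R+1)^d$ configurations with all counters at most $R$. Among them, let $U$ be the set of those outside $T$ from which $T$ is reachable without exceeding $R$. By Savitch's theorem, membership in $U$ is decidable in space polynomial in $\log K$ and the input length.

The truncated reachability probabilities on $U$ are the unique solution of the usual linear system. Multiplying each equation by the total enabled weight makes its coefficients integers of absolute value at most $W$. Each bit of this system is computable in the same space.

Determinants of integer matrices [6] and quotients of integers [14] are computable in work space polylogarithmic in the length of their input. Apply Cramer's rule, recomputing intermediate bits on demand, and output the first $\lceil\log_2(1/\varepsilon)\rceil$ fractional bits. ∎

## B Missing proofs of Section 4

*Proof of Lemma 10.* Define $S_0=m$ and, for $1\le i\le d$,
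$$R_i=S_{i-1}^{18d},\qquad S_i=mR_i^{\,i}.$$
The sequence $(S_i)$ is increasing, and $S_i\le S_{i-1}^{19d^2}$. Hence $S_0+\dots+S_d\le S_d^2\le\Lambda(m)$. Put
$$K_i=n(S_0+\dots+S_i)+S_i^{17d}.$$
For $i\ge1$ we have $K_{i-1}\le S_{i-1}^3+S_{i-1}^{17d}\le R_i$.

We build the run while maintaining a set $I$, of size $i$, such that every counter outside $I$ is at least $K_i$. Initially $I$ contains all counters. This invariant ensures that every path of the $I$-abstraction from the current view with at most $S_i$ steps can be fired.

Suppose that the $I$-abstraction can reach a view in which some counter is at least $R_i$. A shortest path to such a view has at most $S_i$ steps, because its earlier views are distinct and have all counters below $R_i$. Fire this path and remove that counter from $I$. The removed counter is at least $R_i\ge K_{i-1}$. The other counters outside $I$ are at least $K_i-nS_i\ge K_{i-1}$. So the invariant holds for $i-1$.

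Otherwise, which includes the case $i=0$, at most $S_i$ views are reachable. Fire a path of fewer than $S_i$ steps into a bottom strongly connected component $G$. Then $|G|\le S_i$, and each counter outside $I$ is at least $S_i^{17d}\ge\max(n,|G|)^{17d}$. So $G$ is a trap at the configuration reached. ∎

*Proof of Lemma 11.* By Farkas' lemma, one of the following two systems has a real solution:
$$\sum_{c\in C}\lambda_c\,c-\xi=-a,\qquad\lambda\ge0,\quad\xi\ge0;$$
$$u\ge0,\qquad u\cdot a\le-1,\qquad u\cdot c\le0\quad(c\in C).$$

The first system has $d$ independent equations, so it has a basic solution with at most $d$ nonzero entries. The second defines a pointed polyhedron, which has a vertex if it is nonempty.

In both cases, Cramer's rule expresses the nonzero entries as quotients of $d\times d$ integer determinants with a common denominator. These determinants are at most $d!\,A^d\le\Gamma$ in absolute value. Multiplying by the absolute value of the denominator gives (i) or (ii). ∎

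## C Missing proof of Section 5

*Proof of Proposition 19.* The upper bound is Proposition 6.

Acceptance by a halting deterministic Turing machine confined to $m$ binary tape cells is PSPACE-hard, with $m$ in unary. We simulate such a machine by a two-counter program. Its control holds the state and the head position. Its first counter holds the product of the $i$-th primes over the cells $i$ that contain $1$.

With the second counter, testing divisibility by one of these primes, multiplying by it and dividing by it each need polynomially many instructions. The product is at most $2^{O(m\log m)}$. So the program halts within $2^r$ steps, where $r$ is polynomial in the size of the instance.

Replace each zero test by $r+2$ consecutive trials as in `test`, written out in the control states. The resulting pVASS has two counters and polynomial size, and it errs with probability at most $2^r\cdot2^{-r-2}=1/4$. ∎
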